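\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem*{assA}{Assumption A}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\He}{\operatorname{He}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\TV}{d_{\mathrm{TV}}}

\begin{document}

\begin{center}
{\Large High Dimensional Correlation Matrices:\\[2pt] Universality in Total Variation and Its Applications}
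\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Abstract}\end{center}
Limit theorems for the sample correlation matrix of $p$ independent variables, with $p$ comparable to the sample size $n$, have been obtained for one class of statistics at a time. This paper determines the asymptotic distribution of the whole matrix. Let the variables have a smooth density with skewness $\gamma$ and excess kurtosis $\kappa$, and let $p/n$ stay below an explicit constant depending on the density. We prove that the total variation distance between the law of the matrix and its law under normality is
\[
2\Phi\bigg(\frac12\sqrt{\frac{\gamma^4p^2}{12n}+\frac{\kappa^4p^2}{48n^2}}\bigg)-1+o(1),
\]
and that the log-likelihood ratio is asymptotically a sum of Hermite polynomials of the sample correlations. Thus, for unskewed data, a single statistic carries everything that the matrix retains about the marginals. A bound on $p/n$ is shown to be necessary. We obtain sharp size bounds for all correlation-based tests of independence. We also obtain a moment matching theorem, in total variation, for sample covariance matrices with an arbitrary population covariance.

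\section{Introduction}

Many data sets record hundreds or thousands of variables on a comparable number of units, and the first summary computed from them is usually the sample correlation matrix $\bB_n$. Tests of independence, principal components, partial correlations, correlation networks and clusterings of variables are all functions of this matrix. To separate structure from noise, one needs their distributions when the $p$ variables are independent. For normal data these distributions are free of parameters and can be simulated. The practical question is how far they can be trusted for other data.

For a single correlation coefficient the question is classical; see \cite{P1937} and \cite{G1951}. In high dimensions, random matrix theory has answered it for several classes of statistics. \cite{GHPY2017}, building on \cite{BS2004}, proved a central limit theorem for linear spectral statistics of $\bB_n$, which include the statistic of \cite{S2005}. \cite{LPXZ2024} pointed out that the kurtosis cancels from this limit, and found the tail condition under which the limit holds. \cite{J2004} treated the largest entry, \cite{BPZ2012} and \cite{PY2012} the extreme eigenvalues, and \cite{LLXZ2026} the determinant. The effect of heavy tails is studied by \cite{CPW2026}, \cite{HHS2026} and \cite{LLLXZ2026}. With light tails, every one of these limits agrees with normal theory. Each needs its own proof, however, and none says anything about the next statistic that a practitioner may use.

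A result for all statistics at once is a bound in total variation. The available bounds compare a Gram matrix with a matrix of independent normal entries. For normal data this approximation holds when $p^3=o(n)$ \citep{JL2015,BDER2016}, and \cite{CW2019} refined it for larger $p$. \cite{BG2018} extended it to log-concave data when $p^3\log^2n=o(n)$, and showed that it fails when $p^3/n\to\infty$. Related Wasserstein bounds are given by \cite{FK2022} and \cite{M2022}. To our knowledge, no total variation approximation of the whole matrix has been available for non-normal data beyond $p\asymp n^{1/3}$.

This paper gives one for $p$ proportional to $n$, and identifies the error exactly. Normal theory is valid for every statistic if and only if $p=o(\sqrt n)$ when the data are skewed. For unskewed data with nonzero excess kurtosis, the condition is $p=o(n)$. When $p$ is proportional to $n$, within an explicit range, the kurtosis leaves a trace of order one. That trace is confined to a single statistic, essentially the sum of the fourth powers of the correlations. We assume a smooth density with all moments, so the results cited above remain more general for the statistics that they cover.

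We give two applications. The first determines the possible sizes of an arbitrary test of independence calibrated under normality. The second concerns dependent variables, including factor models. If six moments of the underlying components are normal, the entire sample covariance matrix is asymptotically Wishart in total variation. This may be compared with the four moment theorem of \cite{TV2012}, which concerns local eigenvalue statistics.

The proof uses no resolvents. We move the marginals towards the normal law and compute the score of $\bB_n$ along the way. A divergence tangent to the level sets of $\bB_n$ can be subtracted from the score of the data without changing the score of $\bB_n$. The same principle underlies the variational formula of \cite{ABBN2004}. Our main step is to iterate such subtractions, each time rotating one observation against unused ones, and to prove that the resulting series converges for $p$ proportional to $n$. Its terms are bounded as degenerate $U$-statistics \citep{H1948} indexed by diagrams, much as for the graph matrices of \cite{AMP2016}. They are identified through a formal expansion in mean parameters, in the spirit of \cite{P1982}.

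Section 2 describes the model. Section 3 states the asymptotic theory and the two applications, and Section 4 gives a finite sample bound. Section 5 concludes. The theorems are proved in Section 6 and the lemmas in Section 7.

\section{Statistics of the Sample Correlation Matrix}

We observe $X_{ij}=\mu_i+\sigma_i\xi_{ij}$ for $i=1,\ldots,p$ and $j=1,\ldots,n$. The $\xi_{ij}$ are independent, and $\xi_{ij}$ has a density $f_i$ with mean zero and variance one. Let $\br_i\in\R^n$ be the vector $(X_{ij}-\bar X_i)_{j\le n}$ divided by its Euclidean norm, where $\bar X_i=n^{-1}\sum_jX_{ij}$. The sample correlation matrix is
\[
\bB_n=(\rho_{ik})_{p\times p},\qquad \rho_{ik}=\br_i^T\br_k .
\]
Its law $P$ does not depend on the $\mu_i$ and $\sigma_i>0$. Let $P_0$ be its law when all $f_i$ are standard normal, and put
\[
\TV(P,P_0)=\sup_D|P(D)-P_0(D)|.
\]
This is the largest error of normal theory over all events determined by $\bB_n$. It controls, for example,
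\begin{enumerate}
\item linear spectral statistics, with arbitrary test functions that may depend on $n$;
\item the joint law of all eigenvalues, eigenvectors and entries;
\item the output of any algorithm applied to $\bB_n$.
\end{enumerate}

For discrete data $\TV(P,P_0)=1$, so some smoothness is needed. For a standardized density $f$, define on $\{f>0\}$
\[
U_f(x)=-\frac{f'(x)}{f(x)}-x,\qquad \tau_f(x)=\frac1{f(x)}\int_x^\infty yf(y)\,dy .
\]
The function $\tau_f$ is the Stein kernel; see \cite{LNP2015}. The mean square of $U_f$ is the Fisher information of $f$ minus one. For the normal density, $U_f=0$ and $\tau_f=1$.

\begin{assA}
The $f_i$, which may depend on $n$, belong to a fixed class $\mathcal F$ of standardized densities. Each $f\in\mathcal F$ is infinitely differentiable on $\R$, and $\{f>0\}$ is an interval. For all positive integers $k$ and $q$,
\[
\sup_{f\in\mathcal F}\int_{\{f>0\}}\Big(|x|^q+\tau_f^q+|f^{(k)}/f|^q\Big)f\,dx<\infty .
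\]
\end{assA}

Logistic and lognormal densities and finite normal mixtures satisfy this assumption after standardization. Fix $u,s>0$ such that $\int U_f^2f\le u^2$ and $\int(\tau_f-1)^2f\le s^2$ for all $f\in\mathcal F$, and set
\begin{equation}\label{cstar}
c_*=\frac1{\max\{16s^2,\ 6u^2(1+s)^2\}} .
\end{equation}
For the logistic law $c_*\approx1.14$; see Section 4. The constant tends to infinity as $u,s\to0$. In particular, $p$ may exceed $n$.

\section{Asymptotic Theory and Two Applications}

\subsection{Asymptotic Theory}

Let $\Phi$ be the standard normal distribution function, $\He_3(x)=x^3-3x$ and $\He_4(x)=x^4-6x^2+3$. For $m\in\{3,4\}$, let $a_i$ be the $m$th cumulant of $f_i$. Thus $a_i$ is the skewness if $m=3$ and the excess kurtosis if $m=4$. With $\E_0$ denoting expectation under normality, define
\begin{align}
L_n&=\frac1{m!\,n^{m/2-1}}\sum_{i<k}a_ia_k\Big\{\He_m(\sqrt n\rho_{ik})-\E_0\He_m(\sqrt n\rho_{ik})\Big\},\label{Ln}\\
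d_n^2&=\frac1{m!\,n^{m-2}}\sum_{i<k}a_i^2a_k^2 .\label{dn}
\end{align}
The expectation in \eqref{Ln} equals $0$ for $m=3$ and $-(6n+3)/(n^2-1)$ for $m=4$.

\begin{thm}\label{main}
Let Assumption A hold and $n\to\infty$. Suppose that either
\begin{enumerate}
\item[(i)] $m=4$, every $f_i$ has zero skewness, and $\limsup p/n<c_*$; or
\item[(ii)] $m=3$ and $p=O(\sqrt n)$.
\end{enumerate}
Then $P$ and $P_0$ are mutually contiguous, and
\begin{equation}\label{LAN}
\log\frac{dP}{dP_0}(\bB_n)=L_n-\frac{d_n^2}2+o_{P_0}(1),\qquad
\TV(P,P_0)=2\Phi(d_n/2)-1+o(1).
\end{equation}
If $d_n\to d$, then $L_n$ converges in law to $\mathcal N(0,d^2)$ under $P_0$ and to $\mathcal N(d^2,d^2)$ under $P$.
\end{thm}

\begin{cor}\label{iid}
Let all variables have the same standardized density $f$, which satisfies Assumption A and has skewness $\gamma$ and excess kurtosis $\kappa$. For every $c<c_*$, uniformly in $2\le p\le cn$,
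\[
\TV(P,P_0)=2\Phi\bigg(\frac12\sqrt{\frac{\gamma^4p^2}{12n}+\frac{\kappa^4p^2}{48n^2}}\bigg)-1+o(1).
\]
\end{cor}

A restriction on $p/n$ cannot be avoided, however many moments of $f$ are normal.

\begin{thm}\label{converse}
Let all variables have the same non-normal standardized density $f$. Let $\omega$ be its Wasserstein distance of order one from the standard normal law. If
\[
\liminf p/n>32\,\omega^{-2}\log(1+8/\omega),
\]
then $\TV(P,P_0)\to1$.
\end{thm}

\begin{rmk}
Let $f$ be the normal density times $1+\varepsilon g$, where $g\ne0$ is smooth, compactly supported and orthogonal to cubic polynomials under the normal law. Then $u$, $s$ and $\omega$ are of order $\varepsilon$. Corollary \ref{iid} holds up to $p/n\asymp\varepsilon^{-2}$ and fails from $p/n\asymp\varepsilon^{-2}\log(1/\varepsilon)$ on. For these densities, \eqref{cstar} therefore has the right order up to a logarithm.
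\end{rmk}

\begin{rmk}
The matrix $\bB_n$ determines the standardized data up to an orthogonal transformation of $\R^n$. Distinguishing $P$ from $P_0$ is thus a detection problem of independent component analysis, with $p$ observations in dimension $n$. Theorem \ref{converse} reflects the fact that the statistical sample complexity of that problem is linear in the dimension; compare \cite{AY2023}.
\end{rmk}

\subsection{Two Applications}

\subsubsection{Independence Test}

Consider any test of
\[
\mathbb H_0:\ \text{the $p$ variables are independent}
\]
that depends on the data through $\bB_n$ and has size tending to $\alpha\in(0,1)$ under normality. Assume the conditions of Theorem \ref{main}, with $d_n\to d$. By \eqref{LAN} and the Neyman--Pearson lemma, every limit point of the true size lies in
\begin{equation}\label{size}
\big[\Phi(\Phi^{-1}(\alpha)-d),\ \Phi(\Phi^{-1}(\alpha)+d)\big].
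\end{equation}
If $d>0$, the one-sided tests based on $L_n$ attain the two endpoints. If $d=0$, normal simulation calibrates every test, whether or not its limiting distribution is known. For unskewed data this happens when $p=o(n)$, and also for $p$ proportional to $n$ when the excess kurtoses vanish.

The distortion can be removed for all tests at once. By \eqref{LAN} and contiguity, $dP/dP_0$ is within $o(1)$ in $L^1(P_0)$ of a function of $L_n$. Hence a test with conditional size $\alpha$ given $L_n$ under normality has true size $\alpha+o(1)$. For a common unskewed marginal it suffices to condition on $\sum_{i<k}\He_4(\sqrt n\rho_{ik})$, which involves no unknown parameter.

\subsubsection{Dependent Variables and Factor Models}

Now let the observations be $\boldsymbol\mu+\mathbf T\bx_j$, $j=1,\ldots,n$, where $\bx_j=(\xi_{1j},\ldots,\xi_{pj})^T$ and $\mathbf T$ is any deterministic matrix with $p$ columns. A factor model with independent factors and errors has this form, with $p$ counting both. Let $P^{\mathbf T}$ be the joint law of the sample mean and the sample covariance matrix. Let $P_0^{\mathbf T}$ be the corresponding normal and Wishart law.

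\begin{thm}\label{cov}
Let Assumption A hold, and fix $c<c_*$ and an integer $r\ge2$. If the first $2r$ moments of every $f_i$ are those of the standard normal law, then for $p\le cn$
\[
\TV(P^{\mathbf T},P_0^{\mathbf T})\le C\,p^{1/2}n^{(1-r)/2},
\]
where $C$ depends only on $\mathcal F$, $c$ and $r$.
\end{thm}

Four matching moments suffice when $p=o(n)$. Six give the rate $n^{-1/2}$ when $p$ is proportional to $n$. The size and the power of every procedure based on sample means, covariances or correlations then agree with normal theory, uniformly over the number of factors, their strengths and their loadings. The fourth moment is needed here, since otherwise the $p$ sample variances can separate the two laws when $\mathbf T=\mathbf I$.

\section{Finite Sample Analysis}

The proof of Theorem \ref{main} also gives an inequality for each sample size.

\begin{thm}\label{finite}
Let Assumption A hold and $c<c_*$. Take $m=3$, or $m=4$ if every $f_i$ has zero skewness. For $n\ge4$ and $p\le cn$,
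\[
\TV(P,P_0)\le\frac{d_n}2+C\,p^{1/2}n^{1-m/2},
\]
where $C$ depends only on $\mathcal F$ and $c$.
\end{thm}

As an example, take logistic marginals. Then $\gamma=0$ and $\kappa=6/5$, and direct integration gives
\[
u^2=\frac{\pi^2}9-1,\qquad s^2=\frac{6\pi^2+36\zeta(3)}{\pi^4}-1,\qquad c_*\approx1.14 .
\]
Table 1 evaluates the limits in Corollary \ref{iid} and \eqref{size}; its entries are not simulated. Even at $p=n$, no correlation-based test with nominal size $5\%$ has a limiting size above $7.6\%$.

\begin{table}[htbp]
\centering
\caption{Logistic data: limits over all tests with nominal size $0.05$}
\begin{tabular}{lccccc}
\hline
$p/n$ & 0.2 & 0.4 & 0.6 & 0.8 & 1.0\\
\hline
total variation distance & 0.017 & 0.033 & 0.050 & 0.066 & 0.083\\
smallest size & 0.046 & 0.042 & 0.038 & 0.035 & 0.032\\
largest size & 0.054 & 0.059 & 0.064 & 0.070 & 0.075\\
\hline
\end{tabular}
\end{table}

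\section{Conclusions}

We have found the asymptotic law of the whole sample correlation matrix of independent variables with smooth marginals. For unskewed data with $p/n$ below $c_*$, it is the normal-theory law tilted by one explicit statistic. This settles the robustness of all correlation-based procedures in that range simultaneously. We have not determined the exact critical value of $p/n$, which lies between the bounds in Theorems \ref{main} and \ref{converse}, nor the weakest smoothness and moment conditions.

\section{Appendix: Proof of the Main Theorem}

\subsection{Lemmas}

We work with the standardized observations $\bx_j=(\xi_{1j},\ldots,\xi_{pj})^T$. Fix $c<c_*$ and assume $p\le cn$. Constants $C$ and the word ``bounded'' are uniform in $n$, $p$, the choice of $f_i\in\mathcal F$, and the parameter $t$ below. We write $(n)_N=n(n-1)\cdots(n-N+1)$. The lemmas are proved in Section 7.

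For $f\in\mathcal F$ and $0\le t\le1$, let $f_t$ be the density of $t\xi+\sqrt{1-t^2}\,G$, where $\xi\sim f$ and $G$ is an independent standard normal variable. Let $\E_t$ be the expectation, and $P_t$ the law of $\bB_n$, when each $f_i$ is replaced by $(f_i)_t$. Thus $P_1=P$. For $0<t<1$, put
\[
\eta=-f_t'/f_t,\qquad U=\eta-x,\qquad h=\partial_t\log f_t,\qquad \delta g=\eta g-g' .
\]
For $g$ centered under $f_t$, put $\delta^{-1}g(x)=f_t(x)^{-1}\int_x^\infty gf_t$. Then $\delta\delta^{-1}g=g$. Writing $\tau$ for the Stein kernel of $f_t$, we have
\begin{equation}\label{inv}
\delta^{-1}x=\tau,\qquad \delta^{-1}U=1-\tau .
\end{equation}
Means, norms and orthogonality of functions of one variable refer to $f_t$. On coordinate $i$, all these objects are taken with $f=f_i$.

Let $\cA$ be the set of families $g=(g_{f,t})$ of smooth functions such that $\sup_{f,t}\|g^{(k)}\|_q<\infty$ for all $k\ge0$ and $q<\infty$.

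\begin{lem}\label{alg}
The set $\cA$ is an algebra containing $x$, $U$ and $h$. It is closed under differentiation, centering and $\delta$, and $\delta^{-1}$ maps its centered elements into $\cA$. For $g,\tilde g\in\cA$ we have $\E[g\,\delta\tilde g]=\E[g'\tilde g]$. Moreover,
\[
\E\tau=1,\qquad \E U=\E[xU]=0,\qquad \|U\|_2\le u,\qquad \|\tau-1\|_2\le s,
\]
and the covariance matrix of $(x,x^2)$ has a bounded inverse.
\end{lem}

A \emph{diagram} $\Gamma$ has a set of $v$ vertices, which stand for variables, and $N$ edges, which stand for observations. Each edge $e$ contains a nonempty set of vertices, of any size, and each vertex lies in some edge. Each incidence $i\in e$ carries a centered \emph{label} $g_{e,i}\in\cA$. We identify $\Gamma$ with the function
\begin{equation}\label{kernel}
\Gamma(\bx_1,\ldots,\bx_N)=\sum_\iota\alpha(\iota)\prod_{e=1}^N\prod_{i\in e}g_{e,i}(\xi_{\iota(i)e}).
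\end{equation}
Here $\iota$ runs over the injections of the vertices into $\{1,\ldots,p\}$, and the coefficients $\alpha(\iota)$ are deterministic. The \emph{excess} of $\Gamma$ is $\ex(\Gamma)=N-v$. Let $\Aut(\Gamma)$ be the group of pairs of permutations, of the vertices and of the edges, that preserve incidence. Labels are ignored in this definition.

Call $\varphi$ \emph{invariant} if it is a bounded measurable function of $(\sum_j\bx_j,\sum_j\bx_j\bx_j^T)$ with $\E_t\varphi^2\le1$. For such $\varphi$, write $\langle\Gamma\rangle=\E_t[\varphi\Gamma]$. By exchangeability, this value does not depend on which distinct observations are assigned to the edges.

\begin{lem}\label{var}
If $N\le n$, then
\[
|\langle\Gamma\rangle|\le\sup_\iota|\alpha(\iota)|\prod_{e}\prod_{i\in e}\sup_{f,t}\|g_{e,i}\|_2\cdot\bigg(\frac{|\Aut(\Gamma)|\,p^v}{(n)_N}\bigg)^{1/2}.
\]
\end{lem}

We also evaluate diagrams formally. Let $Q_\theta(\bx)=\sum_i\theta_ix_i+\sum_{i\le k}\theta_{ik}x_ix_k$ and
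\[
\E^\theta g=\E_t[g(\bx)e^{Q_\theta(\bx)}]\big/\E_t[e^{Q_\theta(\bx)}],
\]
regarded as a formal power series in $\theta$. The \emph{formal value} $\widehat\Gamma$ is obtained by applying $\E^\theta$ to each observation in \eqref{kernel}. The excess of a monomial is its degree minus the number of distinct indices in it. For sums of diagrams, we write $\Gamma\equiv\Gamma'$ if $\widehat\Gamma=\widehat\Gamma'$ and $\langle\Gamma\rangle=\langle\Gamma'\rangle$ for all invariant $\varphi$.

\begin{lem}\label{rot}
Let $\bx,\by,\bz$ be three distinct observations. Let $A$ be a finite product of elements of $\cA$, evaluated at coordinates of $\bx$ and of other observations different from $\by$ and $\bz$. Let $\delta_i$ denote $\delta$ acting on $x_i$, and put
\[
Y_{ik}=y_iy_k-1_{\{i=k\}},\qquad M_{ik}=\eta(y_i)y_k-1_{\{i=k\}}.
\]
Then
\begin{align}
\delta_kA\equiv{}&\sum_{i=1}^p\big\{x_iA\,M_{ik}-(\delta_iA)\,Y_{ik}\big\}+A\,\eta(z_k)\nonumber\\
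&+\sum_{i=1}^p\big\{(\delta_iA)\,y_kz_i-x_iA\,y_k\eta(z_i)-A\,M_{ik}z_i+A\,Y_{ik}\eta(z_i)\big\}.\label{step}
\end{align}
\end{lem}

\begin{lem}\label{formal}
Every monomial of $\widehat\Gamma$ has degree at least $N$ and excess at least $\ex(\Gamma)$.
\end{lem}

Define the mean parameters $\nu_i=\E^\theta x_i$ and $\nu_{ik}=\E^\theta[x_ix_k]-1_{\{i=k\}}$. Put $\eta_0=\delta1=\eta$ and $\eta_1=\delta x=x\eta-1$. The \emph{order at $k$} of a monomial is its degree minus the number of its distinct indices other than $k$. We write $O_k(w)$ for a series whose monomials all have order at least $w$ at $k$. Such monomials have excess at least $w-1$, and $O_k(w)O_k(w')=O_k(w+w')$.

\begin{lem}\label{root}
\emph{(a)} If $g\in\cA$ is orthogonal to all polynomials of degree at most $2r$, then $\E^\theta g(x_k)=O_k(r+1)$.

\emph{(b)} Take $m=3$, or $m=4$ if every $f_i$ has zero skewness. There is a polynomial $\pi_k$ in two variables, with bounded coefficients and with terms of degrees two and three only, such that
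\[
\E^\theta h(x_k)=\pi_k\big(\E^\theta\eta_0(x_k),\E^\theta\eta_1(x_k)\big)+\frac{t^{2m-1}}{(m-1)!}\,a_k\sum_{i\ne k}a_i\nu_{ik}^m+O_k(m).
\]
\end{lem}

Finally, let
\[
Z_n=\frac n{m!\,(n)_m}\sum_{i<k}a_ia_k\sum_{j_1,\ldots,j_m\text{ distinct}}\ \prod_{l=1}^m\xi_{ij_l}\xi_{kj_l}.
\]
By orthogonality, $\E_tZ_n=0$ and $\E_tZ_n^2=d_n^2\,n^m/(n)_m$.

\begin{lem}\label{clt}
Under the conditions of Theorem \ref{main}, $\sup_t\Var_t(L_n-Z_n)\to0$. If $d_n\to d$, then $Z_n$ converges in law to $\mathcal N(0,d^2)$ under $\E_0$.
\end{lem}

\subsection{Proof of Theorem \ref{main}}

The score of the data along the path is $\sum_{k,j}h(\xi_{kj})$, whose norm can be of order $\sqrt{np}$. We must find its conditional expectation given $\bB_n$ up to $o(1)$. The following proposition turns this into a calculation with formal power series.

\begin{prop}\label{reduce}
Let $\cK$ be a finite sum of diagrams with fixed incidence structures, fixed labels and bounded coefficients, and fix $r\ge1$. If every monomial of $\widehat\cK$ has excess at least $r$, then for all invariant $\varphi$ and all sufficiently large $n$,
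\[
|\langle\cK\rangle|\le C\,(p/n)^{1/2}\,n^{-r/2}.
\]
\end{prop}

\subsubsection{Proof of Proposition \ref{reduce}}

\textbf{Step 1: the reduction.} Call an edge \emph{terminal} if the product of its labels is $x_i$, $x_i^2-1$ or $x_ix_k$. Call it \emph{ready} in any of the following cases:
\begin{itemize}
\item it has at least three vertices;
\item it has two vertices, and one of its labels is orthogonal to $x$;
\item it has one vertex, and its label is orthogonal to $x$ and $x^2$.
\end{itemize}
Splitting off orthogonal projections writes any edge as a sum of at most three terminal or ready edges on the same vertices. The coefficients are bounded, by Lemma \ref{alg}. On each resulting ready edge we mark one vertex as its \emph{head}. We call this \emph{preparing} the edge, and we begin by preparing all edges of $\cK$.

Consider a ready edge with observation $\bx$ and head $k$. The product of its labels is $\delta_kA$, where $A$ is obtained by applying $\delta^{-1}$ to the head label. By Lemma \ref{alg}, $\E[\delta^{-1}g]=\E[xg]$ and $\E[x\,\delta^{-1}g]=\E[x^2g]/2$. Readiness therefore gives
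\begin{equation}\label{orth}
\E_tA=\E_t[x_iA]=\E_t[\delta_iA]=0\qquad\text{for every }i .
\end{equation}

Apply \eqref{step} to this edge, with two unused observations $\by,\bz$ and with the other edges kept as factors. In each sum, $i$ is either one of the $v$ existing vertices or a new vertex. Split the modified factors at $x_i$ and $x_k$ into their means and centered parts. By \eqref{orth}, no term leaves the edge of $\bx$ empty. The factors in $\by$ and $\bz$ are already products of centered labels, and they cover the modified vertices. So the result is a sum of diagrams, which we call the \emph{children}.

The \emph{regular} children come from the first sum in \eqref{step} with $i$ new. In that case $\delta_iA=\eta(x_i)A$, and the summand equals
\begin{equation}\label{regular}
A\,x_i\cdot U(y_i)y_k-A\,U(x_i)\cdot y_iy_k .
\end{equation}
A regular child has one more vertex and one more edge, and hence the same excess. The edge $y_iy_k$ is terminal. The edge $U(y_i)y_k$ is ready, and we make $i$ its head.

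The edge of $\bx$ is also still ready, and we make $i$ its head too. To see this, note that the edge loses $k$ only when the mean of the inverted head label is taken. That term is absent if the head label is orthogonal to $x$. So an edge of size two that loses $k$ keeps its label orthogonal to $x$. An edge of size one never loses $k$, and its inverted label is orthogonal to $x$. In all other cases the edge has at least three vertices.

The remaining children are \emph{exceptional}. There are at most $C(v+1)$ of them, and each has larger excess than its parent. In each of them we prepare the edges, at most three, that were changed or created.

We repeat this operation on the children, always choosing the oldest ready edge. We stop at a diagram if its excess is at least $r$, or all its edges are terminal, or $K_n=\lceil\log^2n\rceil$ steps have been made. A diagram reached after $K$ steps satisfies $|v-K|+|N-K|\le C$, so unused observations are available for large $n$. By Lemma \ref{rot},
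\begin{equation}\label{stopped}
\cK\equiv\text{the sum of the stopped diagrams}.
\end{equation}

Every sequence of steps contains a bounded number of exceptional ones, because each raises the excess. Call a regular step \emph{standard} if its head label is an $x$ or a $U$ placed there as a head by an earlier regular step. All other heads arise from preparation. Hence a sequence contains only a bounded number of nonstandard steps.

By \eqref{inv} and \eqref{regular}, standard steps introduce only the labels $x$, $U$, $\pm(\tau-1)$ and the coefficients $\pm1$. A nonstandard step applies a bounded number of the operations of Lemma \ref{alg}. Thus all labels lie in a fixed finite subset of $\cA$, and all coefficients are bounded.

\medskip\noindent
\textbf{Step 2: automorphisms.} Suppose $\Gamma$ is reached in $K$ steps. Let $K_x$ and $K_U$ be the numbers of standard steps with head labels $x$ and $U$. We claim that
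\begin{equation}\label{aut}
|\Aut(\Gamma)|\le C(K+1)^C\,4^{K_U}(3/2)^{K_x}.
\end{equation}

Call an edge \emph{special} if it is initial, or is changed or created in an exceptional step. Call a vertex special if it is initial, is the $i$ or $k$ of an exceptional step, is made a head in a preparation, or is created together with a special edge. There are boundedly many special objects, so their images under an automorphism can be chosen in at most $C(K+1)^C$ ways.

Every other edge $e$ is created in a regular step, with some head $k$ and new vertex $i$. Let $K_e$ be the number of later steps applied to $e$. These steps are standard, and the first has head label $U$. The label of $e$ at $k$ is never touched. Its label at $i$ is either untouched or becomes the centered function $1-\tau$. So in $\Gamma$ the edge $e$ contains $k$, $i$ and at most $K_e$ other vertices, all created after $i$.

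Take the nonspecial edges in order of creation, and choose the image of $e$ and then that of $i$. Every nonspecial vertex is treated in this way, and the image of $k$ is already known. The number of possible images of $e$ is at most the number of edges containing $k$ whose images have not yet been chosen. By the previous paragraph, those edges were all created in regular steps with head $k$. If there are $D_k$ such steps in all, these choices contribute at most $\prod_kD_k!$.

For special $k$, the number $D_k$ is bounded. A nonspecial $k$ can be a head only in the two edges that contain it when it is created, and only once in each. Hence $D_k\le2$, with equality only if a step is applied to the edge created together with $k$.

Given the images of $e$ and $k$, there are at most $1+K_e$ choices for the image of $i$. Altogether,
\[
|\Aut(\Gamma)|\le C(K+1)^C\prod_{e\text{ nonspecial},\ K_e\ge1}2(1+K_e).
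\]
Since $2(1+l)\le4(3/2)^{l-1}$ for integers $l\ge1$, this proves \eqref{aut}.

\medskip\noindent
\textbf{Step 3: summation.} Give the labels $x$, $U$ and $\pm(\tau-1)$ produced by \eqref{regular} and \eqref{inv} the sizes $1$, $u$ and $s$. Give every other label one fixed size that bounds its $L^2$ norm. Let the weight $W(\Gamma)$ be the product of these sizes, of the bounds on the coefficients acquired initially and at each step, and of
\[
2^{K_U}(3/2)^{K_x/2}c^{K/2}.
\]
We have $(n)_N\ge n^N/2$ for large $n$, and $(p/n)^{v-1}\le Cc^K$. So Lemma \ref{var} and \eqref{aut} give
\begin{equation}\label{value}
|\langle\Gamma\rangle|\le C(K+1)^C\,W(\Gamma)\,(p/n)^{1/2}\,n^{-\ex(\Gamma)/2}.
\end{equation}

In a standard step, a head label $x$ becomes $1+(\tau-1)$, and a head label $U$ becomes $1-\tau$. Each of the two terms in \eqref{regular} adds one label $U$. In the two cases, the total weight of the regular children is therefore the weight of the parent times
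\[
\sqrt c\,\sqrt{3/2}\,(1+s)\,2u\qquad\text{or}\qquad \sqrt c\cdot2\cdot\frac su\cdot2u .
\]
By \eqref{cstar}, both factors are at most $\lambda=\sqrt{c/c_*}<1$. The children produced by nonstandard steps have total weight at most $C(K+1)$ times that of the parent.

Let $W_{K,l}$ be the total weight of the diagrams reached in $K$ steps, $l$ of them nonstandard. Then
\[
W_{K+1,l}\le\lambda W_{K,l}+C(K+1)W_{K,l-1}.
\]
Since $l$ is bounded, it follows that $\sum_lW_{K,l}\le C(K+1)^C\lambda^K$. By \eqref{value}, the stopped diagrams of excess at least $r$ contribute at most $C(p/n)^{1/2}n^{-r/2}$. The stopped diagrams with at least $K_n$ edges contribute less than any negative power of $n$.

\medskip\noindent
\textbf{Step 4: cancellation.} The remaining stopped diagrams have only terminal edges, fewer than $K_n$ of them, and excess below $r$. The formal value of their sum is $\Pi(\nu)$, where $\Pi$ is a polynomial of degree below $K_n$ in the mean parameters. All monomials of $\Pi$ have excess below $r$.

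Suppose $\Pi\ne0$, and let $\Pi_0$ be its homogeneous part of lowest degree. To first order in $\theta$, we have $\nu_{ik}=\theta_{ik}$ for $i<k$, and $(\nu_i,\nu_{ii})$ is an invertible linear image of $(\theta_i,\theta_{ii})$. This linear substitution preserves the degree and the index set of a monomial. Applying it to $\Pi_0$ shows that $\Pi(\nu(\theta))$ contains a monomial in $\theta$ of degree below $K_n$ and excess below $r$.

By Lemma \ref{formal}, no other stopped diagram can cancel this monomial. This contradicts \eqref{stopped} and the hypothesis on $\widehat\cK$. So $\Pi=0$.

By exchangeability, the value $\langle\cdot\rangle$ of a product of terminal edges depends only on the corresponding monomial in $\nu$. The remaining diagrams therefore contribute zero. \qed

\subsubsection{The Score of the Correlation Matrix}

Let $H_t=\sum_{k,j}h(\xi_{kj})$, $\cS_t=\E_t[H_t\mid\bB_n]$ and $q_t=dP_t/dP_0$. The density of the data is continuous in $L^1$ for $t\in[0,1]$, and has logarithmic derivative $H_t$ on $(0,1)$. For fixed $n$, the norm of $H_t$ is bounded in $t$. Conditioning on $\bB_n$ gives
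\begin{equation}\label{qt}
q_t=1+\int_0^tq_{t'}\cS_{t'}\,dt' .
\end{equation}
With $m$ as in Lemma \ref{root}(b), we show that
\begin{equation}\label{score}
\big\|\cS_t-2mt^{2m-1}\E_t[Z_n\mid\bB_n]\big\|_{L^2(P_t)}\le Cp^{1/2}n^{1-m/2}.
\end{equation}

Let $\varphi$ be a bounded function of $\bB_n$ with $\E_t\varphi^2\le1$. Replace the factors of each monomial of $\pi_k$ by the corresponding functions $\eta_0$ or $\eta_1$, evaluated at coordinate $k$ of distinct observations. Sum over $k$, and call the resulting sum of diagrams $\mathcal R$. By Lemma \ref{root}(b), Proposition \ref{reduce} applies with $r=m-1$ to
\[
\cK=\sum_kh(\xi_{k1})-\mathcal R-\frac{2mt^{2m-1}}{m!}\sum_{i<k}a_ia_k\prod_{l=1}^m\xi_{il}\xi_{kl}.
\]
Multiplying by $n$ and using exchangeability, we get
\begin{equation}\label{score2}
\big|\E_t[\varphi H_t]-n\langle\mathcal R\rangle-2mt^{2m-1}\E_t[\varphi Z_n]\big|\le Cp^{1/2}n^{1-m/2}.
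\end{equation}

It remains to bound $\langle\mathcal R\rangle$. This is where centering and standardizing the variables matter. The function $\varphi$ is unchanged by translations and dilations of the $k$th variable. Differentiate along these flows, as in the proof of Lemma \ref{rot}. With $\delta_{kj}$ denoting $\delta$ acting on $\xi_{kj}$, this gives
\[
\sum_{j=1}^n\big\langle\delta_{kj}(\xi_{kj}^bF)\big\rangle=0,\qquad b=0,1,
\]
for any finite product $F$ of labels. If $F$ depends only on the first $l$ observations, this reads
\begin{equation}\label{scale}
(n-l)\big\langle\eta_b(\xi_{k,l+1})F\big\rangle=-\sum_{j\le l}\big\langle\delta_{kj}(\xi_{kj}^bF)\big\rangle .
\end{equation}

By \eqref{scale} with $l=2$, the value of each cubic term of $\mathcal R$ is $(n-2)^{-1}$ times that of two diagrams with one vertex and two edges. By Lemma \ref{var}, it is $O(p^{1/2}n^{-2})$.

By \eqref{scale} with $l=1$, each quadratic term has value $(n-1)^{-1}\langle\sum_k\alpha_kg(\xi_{k1})\rangle$, with $\alpha_k$ bounded and $g\in\cA$ centered. By \eqref{scale} with $l=0$, we may subtract $\E[xg]\eta_0+\frac12\E[x^2g]\eta_1$ from $g$. This makes $g$ orthogonal to $1$, $x$ and $x^2$. Lemma \ref{root}(a) and Proposition \ref{reduce} with $r=1$ then show that this term is also $O(p^{1/2}n^{-2})$.

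Hence $n|\langle\mathcal R\rangle|\le Cp^{1/2}/n$. Taking the supremum over $\varphi$ in \eqref{score2} proves \eqref{score}.

\subsubsection{Integration of the Score}

Under the conditions of Theorem \ref{main}, $d_n$ is bounded and the right side of \eqref{score} tends to zero. By passing to subsequences, we may assume $d_n\to d$. Put $T_t=2mt^{2m-1}(L_n-\E_tL_n)$. Since $L_n$ is a function of $\bB_n$, Lemma \ref{clt} and \eqref{score} give
\[
\varepsilon_n:=\sup_{0<t<1}\|\cS_t-T_t\|_{L^2(P_t)}\to0 .
\]
Both $\Var_t(L_n)$ and $\E_t\cS_t^2$ are bounded. So the derivative $\partial_t\E_tL_n=\E_t[(L_n-\E_tL_n)\cS_t]$ is bounded, and $\sup_t\E_tL_n^2\le C$.

Let $G_t=\int_0^tT_{t'}\,dt'$. Then $G_t=t^{2m}L_n-\beta_n(t)$, where $\beta_n(t)$ is deterministic and bounded. By \eqref{qt},
\[
\partial_t\big(q_te^{-G_t}\big)=(\cS_t-T_t)\,q_te^{-G_t}.
\]
For the event $D_M=\{|L_n|\le M\}$, we therefore have
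\[
\E_0\big[1_{D_M}|q_1e^{-G_1}-1|\big]\le e^{M+C}\varepsilon_n,\qquad P_0(D_M^c)+P_1(D_M^c)\le C/M^2 .
\]
Let $n\to\infty$ and then $M\to\infty$. It follows that $\log q_1=L_n-\beta_n(1)+o_{P_0}(1)$, and that $q_1$ is uniformly integrable under $P_0$.

By Lemma \ref{clt}, $L_n$ converges in law to $\mathcal N(0,d^2)$ under $P_0$. Since $\E_0q_1=1$, we must have $\beta_n(1)\to d^2/2$. Le Cam's first and third lemmas give mutual contiguity and the limit under $P$. Finally,
\[
\TV(P,P_0)=\E_0(1-q_1)_+\to2\Phi(d/2)-1 .
\]
This proves Theorem \ref{main}. \qed

\subsection{Proofs of the Remaining Results}

\begin{proof}[Proof of Corollary \ref{iid}]
It suffices to consider sequences $p=p(n)$. If $\gamma=0$, apply case (i) of Theorem \ref{main}. If $\gamma\ne0$ and $p=O(\sqrt n)$, apply case (ii). If $\gamma\ne0$ and $p/\sqrt n\to\infty$, apply case (ii) to a principal submatrix of order $\lfloor M\sqrt n\rfloor$ and let $M\to\infty$. This shows that both sides tend to one.
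\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
By \eqref{qt}, $\TV(P,P_0)\le\frac12\int_0^1\|\cS_t\|_{L^2(P_t)}\,dt$. Now use \eqref{score} and $(\E_tZ_n^2)^{1/2}\le d_n(1+C/n)$. The term $d_n/n$ is absorbed in the remainder, and bounded $n$ is covered by enlarging $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cov}]
The sample mean and covariance are functions of $(\sum_j\bx_j,\sum_j\bx_j\bx_j^T)$. The first $2r$ moments of $(f_i)_t$ do not depend on $t$, so $h$ is orthogonal to polynomials of degree at most $2r$. By Lemma \ref{root}(a), Proposition \ref{reduce} applies to $\sum_kh(\xi_{k1})$. For an invariant indicator function $\varphi$, it gives
\[
|\partial_t\E_t\varphi|=n\Big|\Big\langle\sum_kh(\xi_{k1})\Big\rangle\Big|\le Cp^{1/2}n^{(1-r)/2}.
\]
Integrate over $t$, and enlarge $C$ to cover bounded $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
By Kantorovich duality, there is a $1$-Lipschitz function $g$ with normal mean zero and $\int gf=\omega$. For an $n\times p$ matrix $\mathbf Y$, put
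\[
J(\mathbf Y)=\max_{\mathbf O\in O(n)}\frac1{np}\sum_{j,i}g\big((\mathbf O\mathbf Y)_{ji}\big).
\]
This depends only on $\mathbf Y^T\mathbf Y$, and it is $(np)^{-1/2}$-Lipschitz in the Frobenius norm. Thus $J(\sqrt n(\br_1,\ldots,\br_p))$ is a function of $\bB_n$. By the law of large numbers in $L^1$, it differs by $o_P(1)$ from $J(\boldsymbol\Xi)$, where $\boldsymbol\Xi=(\xi_{ij})^T$.

Under $f$, taking $\mathbf O=\mathbf I$ gives $J(\boldsymbol\Xi)\ge\omega-o_P(1)$.

Under normality, take an $\omega/4$-net of $O(n)$ in operator norm with at most $(1+8/\omega)^{n^2}$ points. By Gaussian concentration, the average at each net point exceeds $\omega/4$ with probability at most $e^{-np\omega^2/32}$. Also $\|\boldsymbol\Xi\|_F^2/(np)\to1$. A union bound gives $J(\boldsymbol\Xi)\le\omega/2+o_P(1)$, which separates the two laws.
\end{proof}

\section{Supplementary: Proofs of the Lemmas}

\subsection{Proof of Lemma \ref{alg}}

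Closure under products follows from H\"older's inequality. Let $X_t=t\xi+\sqrt{1-t^2}G$ and $R_t=f_t/f_0$, where $f_0$ is the normal density. Differentiating Mehler's formula and integrating by parts, we get
\[
\frac{R_t^{(k)}}{R_t}(X_t)=t^k\,\E\bigg[\frac{R_1^{(k)}}{R_1}(\xi)\,\bigg|\,X_t\bigg].
\]
The ratio $R_1^{(k)}/R_1$ is a polynomial in $x$ and the $f^{(l)}/f$, so it is bounded in every $L^q$. Since $U=-R_t'/R_t$, all derivatives of $U/t$ are polynomials in $t$ and these conditional expectations. Hence $U/t\in\cA$ and $\|U\|_2\le tu$. The Ornstein--Uhlenbeck equation gives $h=-\delta(U/t)\in\cA$.

The identity $\E[X_tg(X_t)]=\E[\tau(X_t)g'(X_t)]$ characterizes the Stein kernel, and shows that
\[
\tau(X_t)=\E[t^2\tau_f(\xi)+1-t^2\mid X_t].
\]
So $\tau$ is bounded in every $L^q$, and $\|\tau-1\|_2\le s$.

To bound $\delta^{-1}$ we use Hoeffding's covariance kernel, as in \cite{Sa2019}. Let $F$ be the distribution function of $f_t$, and put $\chi(x,y)=F(x\wedge y)-F(x)F(y)$. This kernel is symmetric and nonnegative. For centered $g\in\cA$ and $\tilde g=\delta^{-1}g$,
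\[
\tilde g(x)f_t(x)=\int\chi(x,y)g'(y)\,dy,\qquad \tau(x)f_t(x)=\int\chi(x,y)\,dy .
\]
Jensen's inequality gives $\E[|\tilde g|^{2q}\tau^{1-2q}]\le\E[\tau|g'|^{2q}]$. By the Cauchy--Schwarz inequality,
\[
(\E|\tilde g|^q)^2\le\E[\tau|g'|^{2q}]\,\E\tau^{2q-1}\le C .
\]
The equation $\tilde g'=\eta\tilde g-g$ then bounds all derivatives, so $\tilde g\in\cA$.

For $g,\tilde g\in\cA$, the function $g\tilde gf_t$ and its derivative are integrable. This justifies the integration by parts formula, which in turn gives $\E\tau=1$ and $\E U=\E[xU]=0$.

Finally, if $g=\alpha x+\beta(x^2-1)$, then $\alpha=\E[g\eta_0]$ and $2\beta=\E[g\eta_1]$. Thus $|\alpha|+|\beta|\le C\|g\|_2$, which is the last assertion. \qed

\subsection{Proof of Lemma \ref{var}}

Average \eqref{kernel} over the $(n)_N$ assignments of distinct observations to the edges. This does not change $\langle\Gamma\rangle$. The sum has at most $p^v(n)_N$ terms, each a product of centered functions of distinct entries of the data.

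Two terms are orthogonal unless they use the same set of entries. In that case they differ by an automorphism, since every vertex and every edge has an incidence. Let $M$ be the factor in front of the square root in the lemma. The second moment of the average is then at most $M^2|\Aut(\Gamma)|p^v/(n)_N$. Apply the Cauchy--Schwarz inequality. \qed

\subsection{Proof of Lemma \ref{rot}}

The vector field
\[
\mathcal D=(\by-\bz)\cdot\nabla_{\bx}+(\bz-\bx)\cdot\nabla_{\by}+(\bx-\by)\cdot\nabla_{\bz}
\]
generates rotations of the three observations. These preserve Lebesgue measure, $\sum_j\bx_j$ and $\sum_j\bx_j\bx_j^T$.

Let $F$ be $Ay_k$ times the density of the data. Both $F$ and $\mathcal DF$ are smooth and integrable against polynomials. The integral of $\varphi$ times $F$ composed with the flow is constant in time. By Fubini's theorem and the invariance of $\varphi$, this gives $\int\varphi\,\mathcal DF=0$; no smoothness of $\varphi$ is needed.

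Dividing $-\mathcal DF$ by the density, we obtain
\[
\sum_i\big\{(y_i-z_i)y_k\,\delta_iA+(z_i-x_i)A\,M_{ik}+(x_i-y_i)y_kA\,\eta(z_i)\big\}.
\]
This expression therefore has value zero against $\varphi$. Substituting $y_iy_k=Y_{ik}+1_{\{i=k\}}$ and rearranging gives \eqref{step} for $\langle\cdot\rangle$.

The same argument applies with $\varphi$ replaced by any Taylor coefficient of $\exp\sum_jQ_\theta(\bx_j)$. Dividing by $(\E_te^{Q_\theta})^n$ gives the equality of formal values. \qed

\subsection{Proof of Lemma \ref{formal}}

Let $g$ be a centered function of the coordinates in a set $S$. Represent a monomial by a graph on its indices: $\theta_{ik}$ is a link, which is a loop if $i=k$, and $\theta_i$ is a stub adding one to the degree of $i$. Up to factorials, the coefficient of the monomial in $\E^\theta g$ is the joint cumulant of $g$ and the corresponding factors $x_ix_k$ and $x_i$.

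By independence, this cumulant vanishes unless the graph is connected once $S$ is merged into one node. Since $\E_tx_i=0$, it also vanishes if an index outside $S$ has degree one.

Suppose there are $l$ indices outside $S$. Connectedness requires $l$ links. If the monomial had degree exactly $l\ge1$, the graph would be a tree with a leaf outside $S$. Degree zero is excluded because $g$ is centered. So the degree is at least $l+1$.

Multiply over the $N$ edges of $\Gamma$. A monomial with $l$ distinct indices outside the image of $\iota$ has degree at least $N+l$, and it has at most $v+l$ distinct indices. \qed

\subsection{Proof of Lemma \ref{root}}

Integrating out all coordinates other than $x_k$ gives
\begin{equation}\label{cav}
\E^\theta g(x_k)=\frac{\E[g(x)e^{\psi(x)}]}{\E[e^{\psi(x)}]},\qquad \psi(x)=\sum_{j\ge1}b_j\frac{x^j}{j!},
\end{equation}
where $\psi(x)$ is $\log\E_t[e^{Q_\theta}\mid x_k=x]$ minus its value at $x=0$.

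Consider a monomial of $b_j$ other than $\theta_k$ and $\theta_{kk}$. By the cumulant argument above, it has exactly $j$ links from $k$ to other indices. It is connected after $k$ is deleted, and each of its $l$ other indices has degree at least two. Its degree is thus at least $j+l-1$, and its order at $k$ is at least $j-1$.

Equality requires the graph without $k$ to be a tree with no stubs. In that case
\begin{equation}\label{tree}
\sum_{i\ne k}\{\deg(i)-2\}=j-2,
\end{equation}
the sum being over the indices that occur. This is impossible for $j=1$. Therefore
\begin{equation}\label{bj}
b_j=O_k\big(\max\{1,j-1\}\big).
\end{equation}

For (a), every nonzero term in the numerator of \eqref{cav} contains a product $b_{j_1}\cdots b_{j_l}$ with $j_1+\cdots+j_l\ge2r+1$. Since $\max\{1,j-1\}\ge j/2$ and orders are integers, this product is $O_k(r+1)$.

For (b), we first identify the leading part of $b_m$. Use the formula of \cite{LS1959} for cumulants of products. For a tree as above, the joint cumulant is the product over $i\ne k$ of the cumulants of $x_i$ of order $\deg(i)$, because splitting the factors at any index disconnects the tree. Indices of degree two contribute $1$.

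By \eqref{tree}, when $m=3$ there is exactly one index of degree three. When $m=4$, there is either one index of degree four or two of degree three. The second case contributes nothing when the skewnesses vanish. So in both cases the monomial consists of $m$ internally disjoint paths from $k$ to one index $i$, and the cumulant is $t^ma_i$. Let $\Lambda_{ik}$ be the sum of the monomials of all simple paths from $k$ to $i$. The multinomial coefficients agree, and overlapping paths have higher order, so
\[
b_m=t^m\sum_{i\ne k}a_i\Lambda_{ik}^m+O_k(m).
\]

In a monomial of $\nu_{ik}$ with $i\ne k$, the indices $i$ and $k$ each occur at least once. Its $l$ other indices each occur at least twice. So its degree is at least $l+1$. By connectedness, equality holds only for a simple path, whose coefficient is $1$. Hence $\nu_{ik}^m=\Lambda_{ik}^m+O_k(m)$, and
\begin{equation}\label{bm}
b_m=t^m\sum_{i\ne k}a_i\nu_{ik}^m+O_k(m).
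\end{equation}
When $m=4$, the same calculation for $j=3$ gives $b_3=O_k(3)$, since the skewnesses vanish.

Now expand \eqref{cav}. Modulo $O_k(m)$, what remains is a polynomial of degree at most $m-1$ in $(b_1,b_2)$, together with terms linear in $b_3,\ldots,b_m$. For $g=h$, differentiating the moments of $f_t$ gives
\[
\E[hx^j]=0\quad(j<m),\qquad \E[hx^m]=mt^{m-1}a_k .
\]
Therefore
\[
\E^\theta h(x_k)=\tilde\pi_k(b_1,b_2)+\frac{t^{m-1}a_k}{(m-1)!}\,b_m+O_k(m),
\]
where $\tilde\pi_k$ has no constant or linear terms.

Finally, $\E[x\eta_0]=1$, $\E[x^2\eta_1]=2$ and $\E[x^2\eta_0]=\E[x\eta_1]=0$. So, modulo $O_k(m-1)$, the pair $(\E^\theta\eta_0(x_k),\E^\theta\eta_1(x_k))$ equals $(b_1,b_2)$ plus quadratic terms in $(b_1,b_2)$. Invert this relation to second order, substitute into $\tilde\pi_k$, and use \eqref{bm}. All coefficients are polynomials in means of elements of $\cA$, so they are bounded. \qed

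\subsection{Proof of Lemma \ref{clt}}

Put
\[
V_{ik}=\frac{n^{m/2}}{(n)_m}\sum_{j_1,\ldots,j_m\text{ distinct}}\ \prod_{l=1}^m\xi_{ij_l}\xi_{kj_l},\qquad \Delta_{ik}=\He_m(\sqrt n\rho_{ik})-V_{ik}.
\]
Let $\xi_{i\cdot}=(\xi_{ij})_{j\le n}$. Hoeffding's decomposition in these independent rows gives
\begin{equation}\label{hoef}
\Var_t(L_n-Z_n)\le Cn^{2-m}\Big\{p^2\max_{i\ne k}\E_t\Delta_{ik}^2+p^3\max_{i\ne k}\Var_t\E_t[\Delta_{ik}\mid\xi_{i\cdot}]\Big\}.
\end{equation}

The probability that a given sample variance of the standardized data is below $1/2$ is $O(n^{-q})$ for every $q$. Together with Rosenthal's inequality, this bounds all moments of $\sqrt n\rho_{ik}$. It also bounds all moments of $\sqrt n\,\mathbf w^T\br_k$, uniformly over unit vectors $\mathbf w\in\R^n$.

Apply Newton's identities to the numbers $n^{-1/2}\xi_{ij}\xi_{kj}$, $j\le n$. In every $L^q$, their first power sum is $\sqrt n\rho_{ik}+o(1)$, their second tends to one, and the higher ones tend to zero. Hence $\E_t\Delta_{ik}^2\to0$ uniformly.

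Next, $\E_t[V_{ik}\mid\xi_{i\cdot}]=0$. The function $\mathbf w\mapsto\E_t\He_m(\sqrt n\,\mathbf w^T\br_k)$ is a symmetric polynomial of degree at most $m$, with the parity of $m$. On unit vectors with coordinate sum zero, it therefore equals $\alpha+\beta\sum_jw_j^m$.

This function is bounded on that set. Comparing the unit vectors proportional to $(1,-1,0,\ldots,0)$ and $(n-1,-1,\ldots,-1)$ gives $|\beta|\le C$. By the moment bounds above, the coordinates $r_{ij}$ of $\br_i$ satisfy $\E_t(\sum_jr_{ij}^m)^2\le Cn^{2-m}$. So \eqref{hoef} is at most
\[
o(p^2n^{2-m})+Cp^3n^{4-2m},
\]
which tends to zero because $p=O(n^{m/2-1})$.

It remains to prove the central limit theorem, and we may assume $d>0$. Write $Z_n=\sum_{i<k}W_{ik}$, where $W_{ik}=a_ia_kV_{ik}/(m!\,n^{m/2-1})$. Each $W_{ik}$ has conditional mean zero given either of its two rows. By Proposition 3.2 of \cite{dJ1987}, such a sum is asymptotically normal if the sums over distinct indices
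\[
\sum\E_0W_{ik}^4,\qquad \sum\E_0W_{ik}^2W_{il}^2,\qquad \sum\E_0W_{ik}W_{kl}W_{lq}W_{qi}
\]
are of smaller order than its squared variance.

Here $|W_{ik}|\le C|V_{ik}|/p$ and $\E_0V_{ik}^4\le C$. By orthogonality,
\[
\E_0V_{12}V_{23}V_{34}V_{41}=\binom nm\bigg(\frac{m!\,n^{m/2}}{(n)_m}\bigg)^4=O(n^{-m}).
\]
The three sums are thus $O(p^{-2})$, $O(p^{-1})$ and $O(n^{-m})$. Since $d>0$ forces $p\to\infty$, the lemma follows. \qed

\end{document}
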